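\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\J}{\mathbf{J}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\widetilde{\mathsf{A}}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cX}{\mathsf{X}}
\newcommand{\cY}{\mathsf{Y}}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\irr}{irr}
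\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Soln}{Soln}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Cohomologically Rigid Irregular $G_2$-Connections]{Classification of Cohomologically Rigid Irregular $G_2$-Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using Stokes data we classify the irregular connections on a punctured $\PP^1_\IC$ which have differential Galois group $G_2$ and are cohomologically rigid as $G_2$-connections. No assumption is made on the slopes. There are twenty families, and for each formal type we determine the exact number of connections, which is at most three. Six of the families contain connections which are rigid in rank $7$. This removes the hypothesis on the slopes from Jakob's classification and amends his list.
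\end{abstract}

\maketitle

\section{Introduction}

A connection on an open subset of $\PP^1$ is \emph{rigid} if its formal types at the punctures determine it. By Katz \cite{Ka96} and Bloch--Esnault \cite{BE}, an irreducible connection $\EE$ is rigid exactly when $H^1(\PP^1,j_{!*}\End\EE)=0$, and the algorithm of Katz and Arinkin \cite{Ar} then reduces it to rank one. Dettweiler and Reiter \cite{DR1} found the regular singular rigid connections of rank $7$ with differential Galois group $G_2$. Jakob \cite{Ja} treated the irregular ones under the assumption that all non-zero slopes have numerator $1$.

Besides the assumption on the slopes, there is a second restriction in that result: rigidity is measured in $\GL_7$. The condition intrinsic to $G_2$ is
\[H^1(\PP^1,j_{!*}\Ad\EE)=0,\]
where $\Ad\EE$ is the adjoint connection of rank $14$, cf.\ \cite{FG}. We then call $\EE$ cohomologically rigid for $G_2$, or \emph{$G_2$-rigid}. Since $\Ad\EE$ is a direct summand of $\End\EE$, rigid connections are $G_2$-rigid. The converse fails, so the Katz--Arinkin algorithm does not produce all $G_2$-rigid connections. In this article we remove both restrictions.

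Some parts of the picture were known. Katz found the hypergeometric $G_2$-connections and a $G_2$-equation of slope $7/6$ \cite[4.1 and 2.10]{Ka90}. The latter belongs to the Airy connections, whose Galois groups and rigidity are studied in \cite{KS,HJ}. Jakob--Yun \cite{JY} and Kamgarpour--Whitbread \cite{KW} determined the cohomologically rigid connections on $\mathbb G_m$ with an elliptic isoclinic singularity and unipotent monodromy. For regular singularities, Dettweiler and Reiter \cite{DR2} classified the $G_2$-local systems which are rigid in $\SO_7$, and observed that several of them can share their local monodromy. We do not consider the regular singular case.

To state the result we need some notation. Write $\J(n)$ for a unipotent Jordan block, $E_n$ for the identity matrix and $\eps$ for a primitive third root of unity. The non-trivial conjugacy classes of $G_2$ which are not regular are the following \cite[Table 1]{DR1}:
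\begin{gather*}
\cA=(\J(2),\J(2),E_3),\qquad \Omega=(\eps E_3,\eps^{-1}E_3,1),\\
\cB=(\J(3),\J(2),\J(2)),\qquad \cI=(-E_4,E_3),\\
\cX(x)=(xE_2,x^{-1}E_2,E_3),\qquad \cY(x)=(xE_2,x^{-1}E_2,x^2,x^{-2},1).
\end{gather*}
Here $x\in\IC^*$, with $x\ne1$ for $\cY(x)$, and at the special values we put instead
\begin{gather*}
\cX(1)=(\J(3),\J(3),1),\qquad \cX(-1)=(-\J(2),-\J(2),E_3),\\
\cY(-1)=(-\J(2),-\J(2),\J(3)),\qquad \cY(\eps^{\pm1})=(\eps\J(2),\eps,\eps^{-1}\J(2),\eps^{-1},1).
\end{gather*}
We always write $\Lambda=x+x^{-1}$.

For a polynomial $\varphi$ in $z^{1/p}$ let $\El(p,\varphi,A)$ be the formal connection at $\infty$ obtained by pushing forward, from the $p$-fold cover, the connection with exponential factor $\varphi$ and monodromy $A$. We write $(A)$ for the regular connection with monodromy $A$. For $m\in\SL_2(\IC)$ and $l\in\GL_2(\IC)$ define
\begin{align*}
\tT_{1/6},\ \tT_{7/6}&=\El(6,\varphi,1)\oplus(-1),\\
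\tT_{1/3},\ \tT_{2/3}&=\El(3,\varphi,1)\oplus\El(3,-\varphi,1)\oplus(1),\\
\tT_{1/2}&=\textstyle\bigoplus_{i=1}^3\El(2,\alpha_iz^{1/2},1)\oplus(-1),\\
\tL_{1/2}(m),\ \tL_{3/2}(m)&=\El(2,\varphi,-m^2)\oplus\El(2,2\varphi,1)\oplus(-1),\\
\tS_{1/2}(m),\ \tS_{3/2}(m)&=\El(2,\varphi,-m^2)\oplus(\Sym^2m),\\
\tL_1(l)&=E\oplus E^*\oplus(1),\quad E=\El(1,\varphi,l)\oplus\El(1,2\varphi,\det l),\\
\tS_1(l)&=E\oplus E^*\oplus(\Sym^2l/\det l),\quad E=\El(1,\varphi,l).
\end{align*}
The index $\kappa$ is the slope. We have $\varphi=\alpha z^\kappa$ with $\alpha\neq0$, to which one may add $\beta z^{1/3}$ if $\kappa=2/3$, $\beta z^{1/2}$ if $\kappa=3/2$, and $\beta z^{5/6}+\gamma z^{1/6}$ if $\kappa=7/6$. The $\alpha_i$ are non-zero, pairwise distinct and have sum zero.

\begin{thm}\label{main}
An irregular $G_2$-rigid connection of rank $7$ on an open subset of $\PP^1$ with differential Galois group $G_2$ has exactly one irregular singularity, which we place at $\infty$, and its formal type occurs in the following table. Conversely, for every formal type in the table there are, up to isomorphism, exactly $N$ connections of this type with differential Galois group $G_2$, and they are $G_2$-rigid.
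\begin{center}\upshape
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r l l l}
 & $\infty$ & other singularities & $N$\\ \hline
1 & $\tT_{7/6}$ & none & $1$\\
2 & $\tL_{3/2}(m)$ & none & $3$ if $\tau^2\ne0,4$, otherwise $1$\\ \hline
3 & $\tT_{1/6}$ & a regular class & $1$ if $-1$ is not an eigenvalue\\
4 & $\tT_{1/3}$ & $\cY(x)$ & $1$\\
5 & $\tT_{1/2}$ & $\cB$ & $1$\\
6 & $\tT_{2/3}$ & $\Omega$ & $1$\\ \hline
7 & $\tL_{1/2}(E_2)$ & a regular class & $N_7$\\
8 & $\tL_{1/2}(m)$ & $\cX(x)$ & $1$ if $\tau^2\neq0,\Lambda+2$\\
9 & $\tL_{1/2}(m)$ & $\cY(x)$ & $N_9$\\
10 & $\tS_{1/2}(m)$ & $\cY(x)$ & $1$ if $\tau^2\neq0,\Lambda+2$\\ \hline
11 & $\tL_1(\lambda E_2)$ & $\cI$ & $1$ if $\lambda\neq-1$\\
12 & $\tL_1(\lambda E_2)$ & $\cB$ & $2$ if $\lambda^3\ne1$, otherwise $1$\\
13 & $\tL_1(l)$ & $\cA$ & $1$ if $\lambda,\mu\neq1$\\
14 & $\tL_1(l)$ & $\Omega$ & $N_{14}$\\
15 & $\tS_1(l)$ & $\Omega$ & $1$ if $\lambda\ne\mu^2$ and $\mu\neq\lambda^2$\\ \hline
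16 & $\tT_{1/6}$ & $\Omega,\ \cA$ & $3$\\
17 & $\tS_{1/2}(E_2)$ & $\Omega,\ \cA$ & $1$\\
18 & $\tS_{1/2}(E_2)$ & $\Omega,\ \Omega$ & $2$\\
19 & $\tL_{1/2}(E_2)$ & $\Omega,\ \Omega$ & $2$\\
20 & $\tL_{1/2}(E_2)$ & $\cA,\ \cA$ & $2$
\end{tabular}
\end{center}
Here $m$ and $l$ are non-scalar, $\tau=\tr m$, and $\lambda,\mu$ are the eigenvalues of $l$. If a condition fails and no other value is given, then $N=0$. Moreover
\begin{align*}
N_9&=\#\{K\in\IC\mid K(3-K)^2=\tau^2,\ K\neq0,1,\Lambda+2\},\\
N_{14}&=\#\{k\in\IC\mid k^3-3\lambda\mu k+\lambda\mu(\lambda+\mu)=0,\ k^2\neq\lambda\mu,\ k\neq-1-\lambda\mu\}.
\end{align*}
Finally $N_7=3$, unless the regular class has eigenvalues $x,x,x^{-1},x^{-1},x^2,x^{-2},1$ for some $x\in\IC^*$. In that case $N_7=0$ if $x=\eps^{\pm1}$, and $N_7=1$ otherwise.
\end{thm}

For rigidity in the original sense we obtain the following.

\begin{cor}\label{linear}
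The rigid irregular connections of rank $7$ with differential Galois group $G_2$ and arbitrary slopes are exactly those in rows $1$, $3$, $5$ and $8$, and those in rows $4$ and $10$ with $x=\pm i$. In particular, $7/6$ is the only non-zero slope of such a connection whose numerator is not $1$.
\end{cor}

Even for slopes with numerator $1$, this differs from \cite[Theorem 1.1]{Ja}, which we quote from the arXiv version. Row 10 with $x=\pm i$ is a family missing from that list. So are the members of row 8 with $m=\J(2)$ and $x\neq1$. On the other hand, the values $\lambda=-x^{\pm1}$ have to be removed from its third line.

The article is organized as follows. Section \ref{stokes} recalls Stokes data and gives a criterion for the Galois group to be $G_2$. Section \ref{rigidity} expresses rigidity through local invariants. In Section \ref{model} we set up coordinates on $G_2$. Section \ref{types} reduces the problem to the twenty rows by an Euler characteristic count, in the spirit of \cite{DR1,Ja}. In Section \ref{proofs} we solve the monodromy relation for each row.

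\section{Stokes Data and Galois Groups}\label{stokes}

Let $G=G_2(\IC)$, with Lie algebra $\g$, maximal torus $T$ and $7$-dimensional representation $V$. The normaliser of $G$ in $\GL(V)$ is $\IC^*\cdot G$. Hence connections with Galois group $G$ are isomorphic as connections of rank $7$ if and only if they are isomorphic as $G$-connections.

We use the Riemann--Hilbert correspondence in the following form, see \cite{BY1,BY2,HJ}. A formal $G$-connection at $\infty$ is a pair $(Q,h)$ up to conjugacy. The irregular type $Q$ is a $\mathrm{Lie}(T)$-valued polynomial without constant term in a root of $z$. The formal monodromy $h\in G$ conjugates $Q$ to its analytic continuation. Thus $h$ lies in a coset $wL_Q$, where $L_Q$ is the centraliser of $Q$ and $w$ is in the Weyl group. Let $T_Q$ be the exponential torus, the smallest subtorus whose Lie algebra contains the coefficients of $Q$.

The Stokes group of a direction is generated by the root groups $U_\beta$ for which $e^{\beta(Q)}$ has maximal decay in this direction. Fix $q$ points of $\mathbb A^1$. The $G$-connections with irregular type $Q$ at $\infty$, regular singularities at these points and no other singularities correspond to the $L_Q$-conjugacy classes of tuples
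\[(u_1,\dots,u_d,h;\,g_1,\dots,g_q)\quad\text{with}\quad g:=g_1\cdots g_q=u_1\cdots u_dh,\]
where $u_i$ lies in the $i$-th Stokes group and $g_j$ is the monodromy at the $j$-th point. We call such a tuple a \emph{datum}. Other choices of base direction or orientation rotate or invert the relation. This is harmless, since every element of $G$ is conjugate to its inverse and the numbers in Theorem \ref{main} are invariant under $l\mapsto l^{-1}$.

By Ramis' density theorem, the Galois group $H$ is the closed subgroup generated by $T_Q$ and the entries of the datum. The stabiliser of the datum is the centraliser of $H$. A datum is \emph{stable} if its orbit is closed and its stabiliser is finite. Equivalently, it has no limit under any non-trivial cocharacter of $L_Q$. This holds if and only if $H$ lies in no proper parabolic subgroup \cite{BY2}. If the limit under $\gamma$ exists, then $H$ lies in the parabolic subgroup $P(\gamma)$.

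\begin{lem}\label{crit}
Let $Q\ne0$ and suppose that $H$ is not contained in a principal $\PGL_2$. The following are equivalent: \textup{(a)} $H=G$; \textup{(b)} $V$ is irreducible under $H$; \textup{(c)} the datum is stable, its stabiliser contains no involution, and $H$ preserves no non-isotropic line in $V^{T_Q}$.
\end{lem}
\begin{proof}
A proper closed subgroup of positive dimension lies in a parabolic subgroup, in the centraliser $\SO_4$ of an involution, in the stabiliser $\SL_3.2$ of a non-isotropic line, or in a principal $\PGL_2$ \cite{LS}. The first three are reducible on $V$. A torus preserving a non-isotropic line acts trivially on it.
\end{proof}

For all types in the introduction other than $\tT_{1/2}$, the torus $T_Q$ either equals $T$ or has multiple weights on $V$. The hypothesis on $\PGL_2$ is then automatic.

\begin{lem}\label{semi}
Let $q=1$ and assume that $T_Q\neq1$ lies in no principal $\PGL_2$. Let $N(g,h)$ be the number of connections with $H=G$, monodromy conjugate to $g$ and formal type $(Q,h)$. If $(g_j,h_j)\to(g,h)$, then $N(g,h)\le\liminf N(g_j,h_j)$.
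\end{lem}
\begin{proof}
The data with a framing at the regular singular point form a smooth twisted quasi-Hamiltonian space, whose moment map records the monodromy and the formal monodromy \cite[Theorem 1]{BY1}. A moment map is a submersion at points with finite stabiliser, cf.\ \cite[Proposition 4.1]{AMM}. So each datum counted by $N(g,h)$ is a limit of data over $(g_j,h_j)$. Irreducibility of $V$ is an open condition, and distinct stable orbits have disjoint invariant neighbourhoods.
\end{proof}

\section{Rigidity and Local Invariants}\label{rigidity}

For a connection $M$ and $y\in\PP^1$ put
\[\cond_y(M)=\irr_y(M)+\rk M-\dim\Soln_y(M),\]
where $\Soln_y$ is the space of formal horizontal sections. If $M$ is self-dual, the Euler characteristic formula \cite[Theorem 2.9.9]{Ka90} and duality give
\begin{equation}\label{euler}
0\le\dim H^1(\PP^1,j_{!*}M)=\sum_y\cond_y(M)-2\rk M+2\dim H^0(M).
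\end{equation}
We denote the connection attached to a representation of $G$ by the same letter as the representation. Then $H^0(\g)$ is the Lie algebra of the stabiliser. In particular
\begin{equation}\label{ineq}
\textstyle\sum_y\cond_y(\g)\ge28\quad\text{for every datum with finite stabiliser.}
\end{equation}
Suppose that $H=G$. The connection is $G_2$-rigid if and only if equality holds in \eqref{ineq}. As $\bigwedge^2V=\g\oplus V$, this depends only on the formal type in rank $7$. Moreover
\begin{equation}\label{ineqV}
\textstyle\sum_y\cond_y(V)\ge14,\qquad \sum_y\cond_y(\End V)\ge96,
\end{equation}
and by \cite[Theorems 4.7 and 4.10]{BE} the connection is rigid if and only if the last sum equals $96$.

\section{Coordinates on $G_2$}\label{model}

We use Zorn's model. Let $V$ have the basis $e_0,e_1,e_2,e_3,f_1,f_2,f_3$. Write $v=(a;\bx;\by)$, where $a$ is the coefficient of $e_0$ and $\bx,\by\in\IC^3$ are the coefficients of the other $e_i$ and of the $f_i$. Then $G$ is the group preserving the form $(v,v)=a^2+\bx\cdot\by$ and the product
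\[v\times v'=\big(\tfrac12(\bx\cdot\by'-\bx'\cdot\by);\ a\bx'-a'\bx-\by\wedge\by';\ a'\by-a\by'+\bx\wedge\bx'\big),\]
where $\wedge$ is the vector product of $\IC^3$. The stabiliser of $e_0$ is $\SL_3$. A plane is \emph{special} if the product vanishes on it; it is then isotropic. The maximal parabolic subgroups are the stabilisers of isotropic lines and of special planes. The elements of $\Omega$ and $\cA$ are parametrised bijectively by
\begin{equation}\label{small}
g_v=-\tfrac12-2(\cdot,v)v+v\times\cdot\ ,\qquad g_{v\wedge v'}=1+2(\cdot,v')v-2(\cdot,v)v'.
\end{equation}
In the first formula $(v,v)=-3/4$. In the second, $v\wedge v'\in\bigwedge^2V$ and $v,v'$ span a special plane.

The cocharacters $\varpi(s)=\diag(s,s,s^{-2})$ and $\varpi'(s)=\diag(s,s^{-1},1)$ of $\SL_3$ have centralisers $L=\GL(W)$ and $L'=\GL(W')$ in $G$, where $W=\langle e_1,e_2\rangle$ and $W'=\langle e_1,f_2\rangle$. The group $\SL(W)$ belongs to a long root and $\SL(W')$ to a short root. Let $U^\pm$ and $U'^\pm$ be the unipotent radicals defined by $\varpi$ and $\varpi'$.

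Write $[\ ,\ ]$ for the determinant on $W$. For $w,\xi\in W$ put
\[(\eta,w,a,\xi,\zeta)=\eta f_3+w+ae_0+(\xi_2f_1-\xi_1f_2)+\zeta e_3 .\]
The five components have $\varpi$-weights $2,1,0,-1,-2$, and the form is $a^2+[w,\xi]+\eta\zeta$. The Lie algebra of $U^+$ consists of the derivations
\[v\mapsto(-[p,w]-2ca-[r_0,\xi],\ -2ap-c\xi+\zeta r_0,\ [p,\xi]+c\zeta,\ -\zeta p,\ 0)\]
with $p,r_0\in W$ and $c\in\IC$. Their cubes vanish. Put $r=r_0-cp/2$ and
\[\delta=[p,r],\qquad D=\delta+c^2 .\]
The exponential $u=u(p,c,r)$ is given by
\begin{multline*}
uv=\big(\eta-[p,w]-2ca-[r+cp,\xi]-D\zeta,\ \ w-2ap-c\xi-[p,\xi]p+\zeta r,\\
a+[p,\xi]+c\zeta,\ \ \xi-\zeta p,\ \ \zeta\big),
\end{multline*}
and $u^{-1}=u(-p,-c,-r-cp)$. The element $n\colon v\mapsto(-\zeta,-\xi,-a,w,-\eta)$ is a Weyl element of the $\SL_2$ centralising $\SL(W)$. Let $n'$ be the analogous element for $L'$. The group $U^-$ consists of the elements $\bar u(p,c,r)=nu(p,c,r)n^{-1}$, which act by
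\begin{multline*}
\bar uv=\big(\eta,\ \ w-\eta p,\ \ a+[p,w]+c\eta,\ \ \xi+2ap+cw+[p,w]p-\eta r,\\
\zeta+[p,\xi]-2ca-[r+cp,w]-D\eta\big).
\end{multline*}

For $x\neq1$, every element of $U^+\varpi(x)$ is $U^+$-conjugate to $\varpi(x)$, or to some $u(0,c,0)\varpi(x)$ if $x=-1$, or to some $u(0,0,r)\varpi(x)$ if $x=\eps^{\pm1}$. So it lies in $\cY(x)$ or in a class of dimension less than $10$. In the first case its centraliser preserves the line $\IC f_3$. We also see that elements of $\cY(-1)$ and $\cY(\eps)$ are limits of semisimple elements of classes $\cY(x)$.

\begin{lem}\label{bruhat}
Let $u=u(p,c,r)$. Then $u\in U^-nLU^-$ if and only if $D\ne0$. In this case put $K=c^2/D$.
\begin{enumerate}
\item[(a)] If $D=1$, then $u\in\bar u(r,-c,-p)\,nm\,U^-$, where $m\xi=c\xi+[p,\xi]p+[r+cp,\xi]r$. We have $(\tr m)^2=K(3-K)^2$.
\item[(b)] If $K=1$, the stabiliser of $u$ in $L$ is infinite. The elements with a given $K\neq1$ form one $L$-orbit. Their stabiliser has order $2$ if $K=0$ and is trivial otherwise.
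\end{enumerate}
\end{lem}
\begin{proof}
The open cell $U^-nLU^-$ is defined by $(ge_3,e_3)\ne0$, and $2(ue_3,e_3)=-D$. For $D=1$, substitution gives
\[u\cdot(0,0,0,\xi,\zeta-[r+cp,\xi])=\bar u(r,-c,-p)\,nm\cdot(0,0,0,\xi,\zeta),\]
as well as $\det m=1$ and $\tr m=c(2+\delta)=c(3-c^2)$. This proves (a). An element $l\in L$ acts by $(p,c,r)\mapsto(lp,\det(l)c,\det(l)lr)$, and $K=1$ means that $p$ and $r$ are linearly dependent. This gives (b).
\end{proof}

\begin{lem}\label{normal}
\textup{(a)} A vector $(\eta,w,a,\xi,\zeta)$ is stable for $L$ if and only if $s=[w,\xi]$ and $t=\eta\zeta$ are non-zero. Its stabiliser is then trivial, and it is $L$-conjugate to $ae_0+e_1+e_3+sf_1+tf_3$.

\textup{(b)} A special plane orthogonal to $e_0$ has a basis $(0;\bx;0)$, $(0;0;\by)$.

\textup{(c)} Let $\Pi$ be a special plane which is orthogonal to no non-zero vector of $W$ or of $\langle f_1,f_2\rangle$. A non-zero element of $\bigwedge^2\Pi$ has trivial stabiliser in $L$, and for a unique $(t,b)\in\IC^*\times\IC$ it is $L$-conjugate to $v\wedge v'$ with
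\[v=e_0-te_2+t^{-1}f_2+b(e_1+e_3),\qquad v'=e_1+e_3+t(f_3-f_1).\]
Multiplying the element by $\sigma$ replaces $(t,b)$ by $(\sigma^2t,b/\sigma)$.
\end{lem}
\begin{proof}
(a) If $st\neq0$, a unique element of $L$ brings the vector to the given form. If $s=0$, there is a limit under a cocharacter of $\SL(W)$. If $s\neq0=t$, move $w$ to $e_1$ and $\xi$ into $\IC e_2$, and use $\diag(1,\sigma,\sigma^{-1})^{\pm1}\in\SL_3$.

(b) For a basis $v,v'$ of the plane we have $\bx\wedge\bx'=\by\wedge\by'=0$.

(c) By (b), $\Pi$ is not orthogonal to $e_0$. Write the element as $v\wedge v'$ with $a=1$ and $a'=0$, which determines $v'$. The equation $v\times v'=0$ gives
\begin{equation}\label{plane}
\bx'=\by\wedge\by',\qquad \by'=\bx\wedge\bx'.
\end{equation}
So the coefficients of $e_3$ and $f_3$ in $v'$ are the determinants of the projections of $\Pi$ to $\langle f_1,f_2\rangle$ and to $W$. They are non-zero by hypothesis. As $v'$ is isotropic, (a) brings it to the stated form in a unique way. The solutions $v$ of $v\times v'=0$ with $a=1$ form, modulo $v'$, the stated line. Finally, $t$ is quadratic in $v\wedge v'$, and $bt$ is a coefficient of $v\wedge v'$ which is invariant under $L$.
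\end{proof}

\section{On the Formal Types of $G_2$-Rigid Connections}\label{types}

\subsection{Local Structure}
At a regular singularity, $\cond(\g)$ is the dimension of the class of the monodromy. At an irregular one we have
\[\cond(\g)=14+\sum_\beta\deg\beta(Q)-\dim Z_{L_Q}(h),\]
where $\beta$ runs over the roots with $\beta(Q)\neq0$.

\begin{lem}\label{local}
An irregular formal $G$-connection has $\cond(\g)\ge16$. If $\cond(\g)\le22$ or $\cond(\g)=28$, it is one of the types in Table \ref{tab}, and it is determined by the associated connection of rank $7$.
\end{lem}
\begin{proof}
Let $\kappa=\deg Q$. At most one pair of roots vanishes on the leading coefficient of $Q$.

Suppose first that some root vanishes on $Q$. Then we may take $Q=\varphi\varpi$ or $Q=\varphi\varpi'$, and analytic continuation sends $\varphi$ to $\pm\varphi$. For the sign $+$, the exponents of $\varphi$ are integers and $h=l\in\GL_2$. Then $\cond(\g)$ is $10\kappa+10$ if $l$ is scalar and $10\kappa+12$ otherwise. For the sign $-$, the exponents lie in $\frac12+\Z$ and $h$ is conjugate to $nm$, respectively $n'm$, where $m\in\SL_2$ is unique up to sign and conjugacy. Then $\cond(\g)$ is $10\kappa+11$ if $m$ is scalar and $10\kappa+13$ otherwise. These are the types $\tL$ and $\tS$.

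Now let $L_Q=T$, so that $\dim Z_T(h)=\dim T^w$. The coefficient of $z^j$ in $Q$ lies in the $e^{2\pi ij}$-eigenspace of $w$. If $w$ has order $3$ or $6$, its eigenvectors are regular and $\cond(\g)=14+12\kappa$. If $w=-1$, then either $\kappa=1/2$ and $\cond(\g)=20$, or $\cond(\g)\ge30$. If $w=1$ or $w$ is a reflection, ten roots have degree $\kappa$ and two have a degree $\kappa'$ with $0<\kappa'\le\kappa$. For $w=1$ both degrees are integers and $\cond(\g)=12+10\kappa+2\kappa'$. For a reflection one is an integer, the other lies in $\frac12+\Z$, and $\cond(\g)=13+10\kappa+2\kappa'$. In these two cases the value is $24$ or at least $30$.

So only $w$ of order $3$ or $6$ and $w=-1$ remain. All elements of $wT$ are then conjugate under $T$. We may take $h$ in the cyclic group generated by the cyclic permutation of the indices and the involution $(a;\bx;\by)\mapsto-(a;\by;\bx)$. This gives the types $\tT$. In each case $(Q,h)$ can be read off, up to conjugacy, from the formulas in the introduction.
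\end{proof}

The remaining entries of Table \ref{tab} follow from the Levelt--Turrittin decompositions and Jordan forms given in the introduction.

\begin{table}[htbp]
\caption{The values of $\cond$ on $\g$, $V$ and $\End V$. Values in brackets apply if $\tr m=0$, $\tr l=0$, $x=\pm i$, or the regular class has the eigenvalue $-1$. Blank entries are not needed.}\label{tab}
\begin{tabular}{l c c c @{\qquad} l c c c}
 & $\g$ & $V$ & $\End V$ & & $\g$ & $V$ & $\End V$\\ \hline
$\tT_{1/6}$ &16&8&54 & $\tL_1(\lambda E_2)$ &20&12&76\\
$\tT_{1/3}$ &18&8&60 & $\tL_1(l)$ &22&12&80\\
$\tT_{1/2}$ &20&10&66 & $\tS_1(\lambda E_2)$ &20&8&\\
$\tT_{2/3}$ &22&10&74 & $\tS_1(l)$ &22&10&74 (72)\\
$\tT_{7/6}$ &28&14&96 & $\cA$ &6&2&20\\
$\tL_{1/2}(E_2)$ &16&10&62 & $\Omega$ &6&6&30\\
$\tL_{1/2}(m)$ &18&10&64 (62) & $\cB$ &8&4&30\\
$\tL_{3/2}(m)$ &28&16&102 (100) & $\cI$ &8&4&24\\
$\tS_{1/2}(E_2)$ &16&6&52 & $\cX(x)$ &10&4&32\\
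$\tS_{1/2}(m)$ &18&8&60 (56) & $\cY(x)$ &10&6&38 (36)\\
$\tS_{3/2}(m)$ &28&12& & regular &12&6&42 (40)
\end{tabular}
\end{table}

\subsection{Global Structure}

\begin{prop}\label{global}
An irregular $G_2$-rigid connection with $H=G$ has one irregular singularity, and its formal type occurs in one of the twenty rows of Theorem \ref{main}.
\end{prop}
\begin{proof}
We have $\sum\cond(\g)=28$. An irregular singularity contributes at least $16$, and a regular one contributes $6$, $8$, $10$ or $12$. The possible partitions are therefore
\[28,\quad22+6,\quad20+8,\quad18+10,\quad16+12,\quad16+6+6.\]
The first inequality in \eqref{ineqV} removes the types $\tS_{3/2}(m)$ and $\tS_1(\lambda E_2)$. It also removes $\tT_{2/3}$ and $\tS_1(l)$ with $\cA$; $\tT_{1/3}$ and $\tS_{1/2}(m)$ with $\cX(x)$; $\tS_{1/2}(E_2)$ with a regular class; and $\tT_{1/6}$ and $\tS_{1/2}(E_2)$ with $\cA,\cA$. The second inequality removes $\tT_{1/2}$ with $\cI$. The twenty rows remain.
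\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

It remains to count the data with $H=G$ in each row.

\subsection{The Types $\tT$}
For $\tT_\kappa$ with $\kappa\neq1/2$, the leading coefficient of $Q$ is an eigenvector of a Coxeter element. The values of the roots on it lie on twelve equally spaced rays. So there are $d=12\kappa$ Stokes groups $U_{\beta_1},\dots,U_{\beta_d}$, where $(\beta_i)_{i\in\Z/12}$ lists the roots in cyclic order, and $h\beta_i=\beta_{i+d}$.

A \emph{path} is a sequence $([v_i])_{i\in\Z}$ of isotropic lines with $v_i\times v_{i+1}=0$ in which any three consecutive vectors are independent. Paths are the same as non-stammering galleries of alternating type in the building of $G$. Four consecutive lines are $G$-conjugate to those of $e_1,f_2,e_3,f_1$. Hence
\begin{equation}\label{path}
(v_i,v_{i+2})=0,\qquad [v_{i+1}]=[v_i\times v_{i+2}],\qquad (v_i,v_{i+3})\ne0 .
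\end{equation}
Also $v_i\times v_{i+4}\neq0$, because the kernel of $v_{i+4}\times\cdot$ is isotropic and contains $v_{i+3}$. The next lemma is the description by braid varieties used in \cite{HJ,KW}.

\begin{lem}\label{paths}
The $T$-orbits of tuples $(u_1,\dots,u_d,h)$ correspond bijectively to the $G$-orbits of pairs consisting of $g\in G$ and a path with $g[v_i]=[v_{i+d/2}]$. Here $g$ is conjugate to $u_1\cdots u_dh$.
\end{lem}
\begin{proof}
Let $B_i$ be the chamber with positive roots $\beta_{i+1},\dots,\beta_{i+6}$. A tuple gives the gallery $C_i=u_1\cdots u_iB_i$ for $0\le i\le d$, extended by $C_{i+d}=gC_i$. It satisfies $C_i=B_i$ for $-6\le i\le0$. Conversely, any gallery can be normalised in this way, uniquely up to $T$. The group $U_{\beta_i}$ fixes $B_{i-6},\dots,B_{i-1}$ and acts simply transitively on the other chambers of the panel shared by $B_{i-1}$ and $B_i$. By induction we recover unique $u_1,\dots,u_d$, and $C_i=u_1\cdots u_dB_i$ for $d-6\le i\le d$. Then $h=(u_1\cdots u_d)^{-1}g$ maps $B_i$ to $B_{i+d}$ for $-6\le i\le0$, so it lies in $wT$.
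\end{proof}

\noindent\textbf{Row 1.} We need a closed gallery of length $14$. Choose $C_0,C_1,C_2$, choose $C_8$ opposite to both $C_0$ and $C_2$, and join them by minimal galleries of the required types. The formal type has irreducible summands of ranks $6$ and $1$, and no connection of rank one on $\mathbb A^1$ has formal type $(-1)$. So $V$ is irreducible. Uniqueness holds because $\cond(\End V)=96$.

\smallskip\noindent\textbf{Row 3.} The torus $T$ acts simply transitively on the possible $h$, and $U_{\beta_1}U_{\beta_2}h$ is Steinberg's cross-section of the regular classes \cite[Theorem 1.4]{St}. So there is one datum for each regular class. If $V$ is reducible, then by self-duality it contains the Kummer connection with monodromy $-1$, and $-1$ is an eigenvalue of $g$. Conversely, if $-1$ is an eigenvalue, the twist of $V$ by this Kummer connection has $\sum\cond\le13$, so it is reducible by \eqref{euler}. This recovers \cite[Theorem 4.1]{Ka90}.

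Since $G$ is connected, pull-back along $z\mapsto z^j$ preserves the property $H=G$. We use this for existence in the next three rows.

\smallskip\noindent\textbf{Row 4.} Let $y^2=x$. The regular class with semisimple part $\diag(y,-y,-y^{-2})$ has no eigenvalue $-1$, and its square is $\cY(x)$. Pull-back along $z^2$ gives $N\ge1$.

By Lemma \ref{semi} it suffices to prove $N\le1$ for semisimple $g=\varpi(x)$. By \eqref{path} the path is determined by $v=v_0$, and $(v,gv)=0\ne(v,gv\times g^2v)$. If the coordinate $a$ of $v$ vanished, the last expression would be a combination of $\det(\bx,g\bx,g^2\bx)$ and $\det(\by,g\by,g^2\by)$, which are zero. So we may take $a=1$. In the notation of Lemma \ref{normal}(a), every isotropic vector satisfies $a^2+s+t=0$ and
\begin{equation}\label{vgv}
2(v,gv)=(\Lambda-2)\big(s+(\Lambda+2)t\big),\qquad 2(v,g^2v)=(\Lambda^2-4)(s+\Lambda^2t).
\end{equation}
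Hence $t=1/(\Lambda+1)$ and $s=-(\Lambda+2)t\ne0$, so $v$ is unique up to $L$.

\smallskip\noindent\textbf{Row 5.} Here the Stokes groups multiply to the unipotent radical of a Borel subgroup, so a datum is a factorisation $g=uh$. The seven weights of $T_Q$ are distinct. Thus $V$ is irreducible if and only if $g$ preserves no non-trivial proper sum of weight lines, a condition which does not involve the $\alpha_i$. It holds for the pull-back along $z^3$ of row 3 with monodromy $(\eps\J(2),\eps^{-1}\J(2),\J(3))$. A principal $\PGL_2$ does not meet $\cB$, so $H=G$ for all $\alpha_i$. Uniqueness holds because $66+30=96$.

\smallskip\noindent\textbf{Row 6.} Neither the Stokes groups nor $T_Q=T$ depend on the term $\beta z^{1/3}$. Pulling back row 3 with monodromy $\eps\diag(1,i,-i)$ along $z^4$ therefore gives $N\ge1$.

For uniqueness take $g=\varpi(\eps)$. An isotropic vector with $a=0$ satisfies $v\times gv=0$, so it cannot lie on the path. Hence we may write $v_i=(1;\bx_i;\by_i)$ with $\bx_i\cdot\by_i=-1$ and $\bx_{i+4}=\eps\bx_i$. From $v_i\times v_{i+1}=0$ we get $\by_{i+1}=\by_i+\bx_i\wedge\bx_{i+1}$. Put $D_i=\det(\bx_{i-1},\bx_i,\bx_{i+1})$, which depends only on $i$ modulo $4$. Then
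\[\by_i\cdot\bx_{i-1}=\by_i\cdot\bx_i=\by_i\cdot\bx_{i+1}=-1,\qquad \by_i\cdot\bx_{i+2}=-1-D_{i+1}.\]
A linear relation among $\bx_{i-1},\bx_i,\bx_{i+1}$ would also hold for $v_{i-1},v_i,v_{i+1}$, so $D_i\neq0$. By Cramer's rule
\[D_i\bx_{i+2}=D_{i+1}\bx_{i-1}-\eps^2D_{i+2}\bx_i+\eps D_{i-1}\bx_{i+1}.\]
Thus the $D_i$ determine the path up to $\SL_3$. Applying $\by_i$ gives
\[D_iD_{i+1}=\eps D_{i-1}-D_i+D_{i+1}-\eps^2D_{i+2}.\]
Write $D_0,D_2=A\pm a$ and $D_1,D_3=B\pm b$, and put $\theta=\eps-\eps^2$, so that $\theta^2=-3$. The four equations become
\begin{gather*}
2AB=\theta(A+B),\qquad 2ab=B-A,\\
b(1-\eps-A)=a(1-\eps^2+B),\qquad a(B-1+\eps)=b(1-\eps^2+A).
\end{gather*}
Suppose that $(a,b)\neq0$. The determinant of the last two equations vanishes, which says $2AB=-3-\theta(A+B)$. After a shift of the indices we get $A=(\theta+3)/4$ and $B=(\theta-3)/4$. Then $b=\eps a$ and $a^2=-\frac34\eps^2=A^2$, contradicting $D_0D_2\neq0$. So $a=b=0$, all $D_i$ equal $\theta$, and $N=1$.

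\subsection{Slopes $3/2$ and $1/2$}
For the types $\tL_\kappa$ there are $2\kappa$ Stokes groups, alternately $U^+$ and $U^-$. The same holds for $\tS_\kappa$ with $U'^\pm$. For $\kappa\le1$ the relation is a block triangular factorisation of $g$, so a $T_Q$-stable subspace preserved by $g$ is preserved by each factor. For the types $\tL$ we have $V^{T_Q}=\IC e_0$, and $u(p,c,r)$ moves this line if $p\ne0$.

\smallskip\noindent\textbf{Row 2.} A datum is the same as an element $u\in U^+\cap U^-nLU^-$, and the formal monodromy is the middle factor up to inversion. By Lemmas \ref{bruhat} and \ref{crit}, the connections with $H=G$ correspond to the values $K\neq0,1$ with $K(3-K)^2=\tau^2$. There are three of them if $\tau^2\ne0,4$. For $\tau^2=0$ only $K=3$ remains, and for $\tau^2=4$ only $K=4$.

\smallskip
For slope $1/2$ write $g=(nm)^{-1}u(p,c,r)$. The formulas of Section \ref{model} give
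\begin{equation}\label{trace}
\tr g=c^2+c\tau+\delta-[p,mp]-1 .
\end{equation}
Consider the equation $gv=\nu v$ for $\nu\ne0,-1$, and put $\rho=(\nu-1)/(\nu+1)$. The last three components of $uv=\nu\,nmv$ give
\[\eta=-\zeta/\nu,\qquad w=\nu^{-1}m^{-1}(\xi-\zeta p),\qquad a=-([p,\xi]+c\zeta)/(1+\nu).\]
The other two become
\begin{equation}\label{eigen}
\begin{aligned}
(\nu m-c+\nu^{-1}m^{-1})\xi-\rho[p,\xi]p+\zeta\big(r+(1-\rho)cp-\nu^{-1}m^{-1}p\big)&=0,\\
-[r+\rho cp+\nu^{-1}mp,\xi]+\zeta\big(\nu-\nu^{-1}-\rho c^2-\delta-\nu^{-1}[p,mp]\big)&=0.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Row 7.} Let $m=E_2$. The centraliser of $n$ in $L$ is $\SL(W)$. So $H=G$ if and only if $\delta\neq0$, and then $(c,\delta)$ determines the connection. By \eqref{ineq} the element $g$ is then regular. The determinant of \eqref{eigen} gives $\det(\nu-g)=(\nu-1)\nu^3F(\nu+\nu^{-1})$ with
\[F(\sigma)=(\sigma-c)^2(\sigma+2-c^2)-\delta(\sigma-c)(\sigma+2-2c)-\delta^2 .\]
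For every element of $G$, the monic cubic defined in this way satisfies $F(-2)=-(1+\tr g)^2$. So $\tr g$ and $F(2)$ determine a regular class. Put $k=2-c$. Then $\delta+k^2=6k+\tr g-7$ and
\[4k^3-(6k+\tr g-7)^2-F(2)=0 .\]
For fixed $\tr g$ and $F(2)$, the derivative of this cubic in $k$ is $-12\delta$. Hence $N$ is its number of simple roots. The solutions with $\delta=0$ have the characteristic polynomial of $\varpi(x)$, where $c=x+x^{-1}$. So a multiple root exists exactly for these classes. The remaining root is then $9-2k$, which is simple unless $k=3$, that is, unless $x=\eps^{\pm1}$.

\smallskip\noindent\textbf{Row 8.} By \eqref{eigen} with $\nu=1$, the fixed space of $g$ has dimension $3$ if and only if
\begin{equation}\label{sheet}
c=\tau,\qquad r=-mp .
\end{equation}
Then \eqref{trace} turns $\tr g=3+2\Lambda$ into $[p,mp]=\tau^2-\Lambda-2$. If this vanishes, $p$ and $r$ lie on an eigenline of $m$ and the datum is not stable. Otherwise $(m,p)$ exists and is unique up to $\SL(W)$, the datum is stable, and $g\in\cX(x)$ by \eqref{ineq}. A non-trivial element of the stabiliser has determinant $-1$ on $W$ and conjugates $m$ to $-m$, which forces $\tau=0$. For $\tau=0$, the map $p\mapsto p$, $mp\mapsto-mp$ is such an element.

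\smallskip
For rows 9 and 10 we use a description without coordinates.

\begin{lem}\label{half}
Let $q=1$.

\textup{(a)} Data of type $\tL_{1/2}$ correspond to $G$-orbits of pairs $(g,[v])$ with $v$ isotropic and $(v,gv)\neq0$. A pair fails to be stable if and only if $g$ preserves a special plane orthogonal to $v$.

\textup{(b)} Data of type $\tS_{1/2}$ correspond to $G$-orbits of pairs $(g,\Pi)$, where $\Pi$ is a special plane on which $B=2(g\,\cdot,\cdot)$ is non-degenerate. We have $\tau^2=(B_{12}-B_{21})^2/\det B$. A pair fails to be stable if and only if $g$ has an isotropic eigenvector orthogonal to $\Pi$. The eigenvalue is then an eigenvalue of $m^2$.
\end{lem}
\begin{proof}
The group $G$ is transitive on pairs of non-orthogonal isotropic lines and on pairs of dually paired special planes, with stabilisers $L$ and $L'$. This gives the correspondences. A cocharacter $\gamma$ under which $h$ has a limit lies in $\SL(W)$, respectively $\SL(W')$. Then $P(\gamma)$ is the stabiliser of a plane, respectively a line, of the stated kind.

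Conversely, given a plane as in (a), let $P(\gamma)$ be its stabiliser. Both $g$ and $v$ have limits under $\gamma$, and $(v,gv)$ is constant, so the pair is not stable. An eigenvector as in (b) lies in $(\Pi+g\Pi)^\perp=V^{T_Q}$. Its line is therefore preserved by $H$, and $h$ acts on $V^{T_Q}$ by $\Sym^2m$. Finally, $(n'\cdot,\cdot)$ is an alternating form on $W'$, which gives the formula for $\tau^2$.
\end{proof}

\noindent\textbf{Row 9.} Let $H=G$ and conjugate $g$ into $U^+\varpi(x)$. Then $g$ preserves every special plane $\langle f_3,w\rangle$ with $w\in W$. If $(v,f_3)$ were zero, one of these would be orthogonal to $v$. So we can move $[v]$ to $[e_3]$ by $U^+$. By Lemma \ref{bruhat} the pair is therefore
\[(u\varpi(x),[e_3])\quad\text{with}\quad D=1,\quad K\ne0,1,\quad K(3-K)^2=\tau^2,\]
and it depends only on $x$ and $K$. We have $gv=x^{-2}(-1,r,c,-p,1)$ and $g^{-1}v=(-x^{-2},-x^{-1}(r+cp),-c,xp,x^2)$. Hence
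\[\omega:=\frac{(v,g^2v)}{(v,gv)}=\Lambda^2+(\Lambda-2)(1-K).\]
In particular, different values of $K$ give non-isomorphic connections.

Suppose that $K=\Lambda+2$. As $K\neq0,1$, the element $g$ is conjugate to $\varpi(x)$, and $\omega=\Lambda+2$. After conjugating $g$ to $\varpi(x)$, equation \eqref{vgv} gives $t=0$. So $v$ is orthogonal to $f_3$ or to $e_3$, and as above the pair is not stable.

Conversely let $K\neq0,1,\Lambda+2$. Suppose that $g$ preserves a special plane $\Pi$ orthogonal to $v$. Since $\Pi^\perp/\Pi\cong\Sym^2\Pi\otimes\det^{-1}$ and $v$ is isotropic, we get $\omega=(\tr g|_\Pi)^2/\det g|_\Pi$. The eigenvalues of $g$ on $\Pi$ are $x,x^{-1}$, or $x,x^2$, or $x^{-1},x^{-2}$. So $\omega$ is $\Lambda^2$ or $\Lambda+2$, which we have excluded. Thus the pair is stable, and $g\in\cY(x)$ by \eqref{ineq}.

The stabiliser preserves $\IC f_3$ and $\IC e_3$, so it is trivial by Lemma \ref{bruhat}(b). Finally, suppose that $H$ preserves the line $V^{T_Q}=\IC e$. Then $ge=-e$, so $\Lambda\in\{0,-2\}$. Moreover $v$ and $g^2v$ lie in the same isotropic eigenspace of $e\times\cdot$, so $\omega=0$. This gives $K=1$ or $K=0$. Hence $H=G$, and $N=N_9$.

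\smallskip\noindent\textbf{Row 10.} First we show that a stable datum with $g\in\cY(x)$ and $\tau\neq0$ has $H=G$. An involution in the stabiliser lies in $\SL(W')$, since $m$ is not conjugate to $-m$. So it is $\varpi'(-1)$. Then the Stokes factor commutes with $\SL(W')$, which contradicts stability. A non-isotropic line preserved by $H$ is an eigenline of $\Sym^2m$, with eigenvalue $1$ because $\tau\ne0$. This is impossible for $\cY(-1)$, whose fixed line is isotropic. For other $x$ we may take the line to be $\IC e_0$, and $g\in\SL_3$ has a two-dimensional eigenspace in $\IC^3$. By Lemma \ref{normal}(b) this eigenspace contains a non-zero vector orthogonal to $\Pi$, which again contradicts stability.

Let $g=\varpi(x)$ be semisimple. By Lemma \ref{half} the stable planes are exactly those of Lemma \ref{normal}(c). Their $L$-orbits are classified by $\beta=b^2t\in\IC$, and for $\beta=0$ the stabiliser is non-trivial. In the basis $v,v'$ we find
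\[B=\begin{pmatrix}2-\Lambda& bt(x^{-2}-x)\\ bt(x^2-x^{-1})& t(\Lambda-2)(\Lambda+1)\end{pmatrix},\qquad
\tau^2=\frac{(\Lambda+2)(\Lambda+1)\beta}{(\Lambda+1)\beta-(\Lambda-2)} .\]
This is a bijection from $\beta\in\IC$ to $\tau^2\in\IC\setminus\{\Lambda+2\}$, and $m$ is non-scalar by \eqref{ineq}. So $N$ is as claimed for semisimple $g$. By Lemma \ref{semi}, the claimed value is an upper bound for $x=-1$ and $x=\eps^{\pm1}$ as well.

For these $x$ and $\tau^2\ne0,\Lambda+2$, choose $p,\xi$ with $[p,\xi]=1$. Put $g=u(p,1,\delta\xi)\varpi(x)^{-1}$ and $\Pi=\langle e_3,(0,0,0,\xi,0)\rangle$. Then
\[B=\begin{pmatrix}-x^2D&0\\-x&-x\end{pmatrix},\]
so $\tau^2=1/(xD)$ takes the required value for a suitable $\delta$. If $x=\eps^{\pm1}$, every isotropic eigenvector has eigenvalue $x^{\pm1}$, which is not an eigenvalue of $m^2$. If $x=-1$, the same argument applies to the eigenvalue $-1$. Moreover $g^2\ne1$ because $B$ is not symmetric. So $g\in\cY(-1)$, and its only fixed line $\IC f_3$ is not orthogonal to $\Pi$. In both cases the pair is stable, and it has the required formal type by \eqref{ineq}.

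\subsection{Slope $1$}

\noindent\textbf{Rows 11 and 12.} Write $g=u(p,c,r)\,\varpi(\lambda)^{-1}\,\bar u(p',c',r')$. On the vectors $(0,0,0,\xi,\zeta)$, the form $B=2(g\,\cdot,\cdot)$ is given by
\begin{gather*}
B(e_3,e_3)=-\lambda^2D,\qquad B(e_3,\xi)=\lambda^2[r,\xi],\qquad B(\xi,e_3)=-\lambda[r+cp+\lambda Dp',\xi],\\
B(\xi,\xi')=-\lambda c[\xi,\xi']-\lambda[p,\xi][p,\xi']+\lambda^2[p',\xi][r,\xi'].
\end{gather*}
If $g\in\cI$, this form is symmetric. If $g\in\cB$, its symmetric part has rank at most one, because $g+g^{-1}-2$ has rank one.

Suppose that $D=0$. In both cases we get $(1\pm\lambda)r+cp=0$, and hence $c=\delta=0$. The formula for $B(\xi,\xi')$ then shows that $r=0$ or that $p,r,p'$ lie on one line. In the first case move $p$ into $\IC e_1$; the datum has a limit under $\diag(1,\sigma^{-1})\in\GL(W)$ as $\sigma\to0$. In the second case move the line to $\IC e_1$; there is a limit under $\diag(\sigma,\sigma^{-2})$. The same argument applies to $n^{-1}g^{-1}n$. So a stable datum satisfies
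\begin{equation}\label{opp}
(e_3,ge_3)\ne0\quad\text{and}\quad(f_3,gf_3)\ne0 .
\end{equation}
Conversely, \eqref{opp} and $K\neq0,1$ imply $H=G$. Indeed, the two functions in \eqref{opp} transform under opposite powers of the determinant of $L$. So a destabilising cocharacter would lie in $\SL(W)$, which is impossible as $\delta\ne0$. The stabiliser is trivial by Lemma \ref{bruhat}, and $p\neq0$.

Normalise $D=1$, and let $u_-=\bar u(r,-c,-p)$ and $m$ be as in Lemma \ref{bruhat}. For fixed $u$, the element $u_-^{-1}gu_-$ runs through the coset $nm\varpi(\lambda)^{-1}U^-$. Put
\[v_1=u_-^{-1}f_3=(1,r,c,-p-cr,-1).\]

An involution in this coset exchanges $\IC e_3$ and $\IC f_3$, so it equals $nm\varpi(\lambda)^{-1}$. This element is an involution if and only if $\tr m=0$, that is, $K\in\{0,3\}$. Since $g$ is determined by $u$ and $\lambda$, the value $K=0$ gives a non-trivial stabiliser. For $K=3$ we have $\delta=-2$ and
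\begin{align*}
2(f_3,gf_3)&=2(v_1,nm\varpi(\lambda)^{-1}v_1)\\
&=-\big(\lambda^2+\lambda^{-2}+\delta^2(\lambda+\lambda^{-1})+2c^2\big)=-\lambda^{-2}(1+\lambda)^4 .
\end{align*}
This proves row 11.

For row 12 we first list the pairs $(g,[v])$ of Lemma \ref{half}(a) with $g\in\cB$. Take $g=u(0,1,0)$. Then $2(v,gv)=-\zeta^2$, so $[v]=[u(p_0,c_0,r_0)e_3]$. The centraliser of $g$ contains $\SL(W)$ and all $u(0,c,r)$. Hence there are at most two orbits of pairs. For $p_0=0$ the stabiliser contains $\SL_2$, and $m$ is scalar. For $p_0\neq0$ the stabiliser contains $\mathbb G_a$.

Now take $u$ with $D=1$ and $c=2$, so that $K=4$ and $\delta=-3$. Then $u+u^{-1}-2=-4(\cdot,v_0)v_0$ with $v_0=f_3+p$, so $u\in\cB$. The element $m$ of $(u,[e_3])$ is non-scalar of trace $-2$. This pair therefore represents the second orbit.

It follows that the coset $nm\varpi(\lambda)^{-1}U^-$ meets $\cB$ only if $(\tr m)^2=4$, that is, $K\in\{1,4\}$. The intersection is one orbit of the centraliser of $nm\varpi(\lambda)^{-1}$ in $L$. This centraliser is $\SL(W)$ or $\{\pm1\}\times\mathbb G_a$, and its identity component acts trivially on the orbit. So there are at most two elements $g$ for each $u$. If $K=1$, the stabiliser of the datum is then infinite.

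For $K=4$, let $g_s$ be the conjugate of $u$ by $u_-\varpi(s)u_-^{-1}$, where $s^2=\lambda$. It lies in $\cB\cap u\varpi(\lambda)^{-1}U^-$. We have
\[v_2:=u_-^{-1}v_0=(1,p+r,-1,p+r,-1).\]
As $\varpi(-1)$ moves the line $\IC v_2$, the elements $g_s$ and $g_{-s}$ are distinct. They are thus all the solutions, and they are non-isomorphic because $u$ has trivial stabiliser. Finally $(f_3,g_sf_3)=-2(v_1,\varpi(s)v_2)^2$, and
\[2(v_1,\varpi(s)v_2)=-s^2+3s-4+3s^{-1}-s^{-2}=-s^{-2}(s-1)^2(s^2-s+1).\]
Exactly one square root of $\lambda$ is lost if $\lambda^3=1$, and none otherwise.

\smallskip
In rows 13 to 15 we write $g=\bar u\,l\,u$. For type $\tL$, consider the $3\times3$ block of $g$ on $f_3,e_1,e_2$. Its first entry is $\Delta=\det l$, the factorisation exists if and only if $\Delta\neq0$, and $l$ is the Schur complement of this entry. For type $\tS$, the matrix $l$ is the block of $g$ on $W'$. For a stable datum, $l$ is non-scalar by \eqref{ineq}, so its class is determined by its eigenvalues.

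\smallskip\noindent\textbf{Row 13.} Let $g=g_{v\wedge v'}$. If its special plane is orthogonal to a non-zero vector of $W$ or of $\langle f_1,f_2\rangle$, then $g$ fixes this vector. So $V$ is reducible and $1$ is an eigenvalue of $l$. Otherwise we use Lemma \ref{normal}(c). The block is
\[\begin{pmatrix}\Delta&0&-1\\0&\Delta&-1/t\\-t&t^2&1\end{pmatrix},\qquad\Delta=1-bt .\]
Hence $\tr l=\Delta+1-t/\Delta$, that is, $t=\Delta(1-\lambda)(1-\mu)$. So the data with given $\lambda,\mu\ne1$ form a single free orbit, which is therefore closed. As $ge_0=e_0-2v'$, we have $H=G$.

\smallskip\noindent\textbf{Row 14.} Let $g=g_v$. By Lemma \ref{normal}(a), the stable data correspond to triples $(a,s,t)$ with $a^2+s+t=-3/4$ and $st\Delta\ne0$. They have trivial stabiliser. They satisfy $H=G$, because the only non-isotropic eigenline of $g_v$ is $\IC v$. With $k=a-\frac12$, the block is
\[\begin{pmatrix}\Delta&-st&1\\-1&k-s&0\\s&0&k\end{pmatrix},\qquad \Delta=-1-k-t=k^2+s .\]
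Hence $\tr l=3k-k^3/\Delta$. The conditions $s\ne0$ and $t\neq0$ read $k^2\ne\Delta$ and $k\neq-1-\Delta$. Thus $N=N_{14}$.

\smallskip\noindent\textbf{Row 15.} Let $g=g_v$ and decompose $v=v_++v_0+v_-$ according to the weights of $\varpi'$. On $W'$ put $A=v_0\times\cdot$ and $\psi=2(\cdot,v_-)$. Then $v$ is the same as the triple $(v_+,A,\psi)$, where $A$ is traceless and $A^2=(v_0,v_0)$. By \eqref{small} we have $l=-\frac12+A-v_+\otimes\psi$. With $s_0=\psi(v_+)$ and $s_1=\psi(Av_+)$ we get
\[A^2=-\tfrac34-s_0,\qquad \tr l=-1-s_0,\qquad\det l=1+\tfrac32s_0+s_1 .\]
The triple is stable for $\GL(W')$ if and only if $v_+$ and $\psi$ are both cyclic for $A$. This means that the determinant
\[\det\big(\psi(A^{i+j}v_+)\big)_{i,j=0,1}=-s_0^2(s_0+\tfrac34)-s_1^2=-(\lambda-\mu^2)(\mu-\lambda^2)\]
is non-zero. In the basis $v_+,Av_+$ one sees that each such $(s_0,s_1)$ gives exactly one orbit, which is free. As in row 14 it follows that $H=G$.

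\subsection{Three Singularities}
Now $g=g_1g_2$ with $g_1,g_2\in\cA\cup\Omega$. A datum is glued from the pair $(g_1,g_2)$ and a datum with $q=1$ and monodromy $g$. Let $Z$ be the centraliser of $g$, let $Z_1$ be that of the pair, and let $Z_2$ be the stabiliser of the datum with $q=1$. The gluings of two given pieces correspond to the double cosets $Z_1\backslash Z/Z_2$, and the stabiliser of the glued datum is $Z_1\cap Z_2$.

The group $H$ is generated by $T_Q$, unipotent elements and elements of order $3$, so it has no quadratic character. If it preserves a non-isotropic line, it therefore lies in a conjugate of $\SL_3$ and commutes with its centre. Hence $H=G$ if and only if the datum is stable with trivial stabiliser.

Apply \eqref{euler} to the regular singular connection with monodromies $g_1,g_2,g^{-1}$ and to the datum with $q=1$. This gives
\begin{equation}\label{glue}
2\dim Z_1\ge\dim Z+2,\qquad 2\dim Z_2\ge\dim Z-2 .
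\end{equation}
If $Z_1\cap Z_2$ is finite, both are equalities.

For $\tT_{1/6}$ the group $Z_2$ is trivial. For $\tL_{1/2}(E_2)$ it is the stabiliser of $(p,r)$ in $\SL(W)$. For $\tS_{1/2}(E_2)$ we have $\mathrm{Lie}\,U'^+\cong\Sym^3W'\oplus\IC$ under $\SL(W')$, and $Z_2$ is the stabiliser of a binary cubic. So $(\dim Z,\dim Z_1,\dim Z_2)$ must be $(2,2,0)$, $(4,3,1)$ or $(8,5,3)$.

\begin{lem}\label{pairs}
\textup{(a)} For pairs in $\Omega\times\cA$ we have $\dim Z_1\in\{2,4\}$. Those with $\dim Z_1=2$ form one orbit. For them, $g$ is regular with semisimple part $g_s\in\Omega$, and $Z=\langle g_s\rangle\times Z_1$.

\textup{(b)} For pairs in $\Omega\times\Omega$, the group $Z_1$ is a long root $\SL_2$, or a maximal unipotent subgroup of $Z_G(g_1)=\SL_3$, or the stabiliser in $\SL_3$ of a vector or covector. In the second case there are two orbits, one with $g_s=1$ and one with $g_s\in\Omega$.

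\textup{(c)} For pairs in $\cA\times\cA$, either $Z_1$ is a short root $\SL_2$, or $g\in\cA\cup\{1\}$, or the $g_i$ lie in the root groups of two long roots at an angle $2\pi/3$. The last kind forms one orbit, on which $g\in\cX(1)$.
\end{lem}
\begin{proof}
(a) Take $g_1=\varpi(\eps)$ and $g_2=g_{v\wedge v'}$. If the plane is orthogonal to $e_0$, then $g_2$ is a transvection in $\SL_3$ and $\dim Z_1=4$. Otherwise, by \eqref{plane}, we may write $v=(1;\bx;\by)$ and $v'=(0;\bx';\bx\wedge\bx')$ with $\bx\cdot\by=-1$, $\bx'\cdot\by=0$ and $\bx'\ne0$. The group $\SL_3$ is transitive on such triples. So these $g_2$ form a dense orbit in $\cA$ (compare \cite{LeS}), and $\dim Z_1=2$. By \eqref{glue} the element $g$ is regular. The closure of the orbit contains $1$, so $g_s\in\Omega$ and $Z=\langle g_s\rangle\times\mathbb G_a^2$. The only elements of $\Omega$ in $Z_G(g_s)=\SL_3$ are central, and $g_1$ does not commute with $g_2$. Hence $g_s\notin Z_1$.

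(b) Take $g_1=\varpi(\eps)$ and $g_2=g_v$. Then $Z_1$ is the stabiliser of $(\bx,\by)$ in $\SL_3$. The three cases are $\bx\cdot\by\neq0$; $\bx\cdot\by=0$ with $\bx,\by\ne0$; and $\bx=0$ or $\by=0$. In the second case there is one orbit for each sign of $a$, with $g_1^{\pm1}$ in its closure.

(c) By the Bruhat decomposition we may assume that both root groups are normalised by $T$. The three cases correspond to the angle $\pi$, the angles $0$ and $\pi/3$, and the angle $2\pi/3$.
\end{proof}

\noindent\textbf{The case $(8,5,3)$.} Here $g$ commutes with $Z_2=\SL(W)$, respectively $\SL(W')$, and its class has dimension $6$. So $g\in\Omega$ for type $\tL$, and $g\in\cA$ for type $\tS$. The group $Z_1$ is the centraliser of any two of $g_1,g_2,g$. By Lemma \ref{pairs}(a) all three lie in the same class. For type $\tS$ this was excluded in Proposition \ref{global}. For type $\tL$, apply Lemma \ref{pairs}(b) to $(g,g_1)$. It shows that $Z_1$ is the stabiliser in $Z=\SL_3$ of a vector or covector. This meets $Z_2\cong\SL_2$ in an infinite group. So this case contributes nothing.

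\smallskip\noindent\textbf{The case $(2,2,0)$: rows 16 and 17.} The pair is the one in Lemma \ref{pairs}(a). Type $\tL$ does not occur, since $N_7=0$ for $g_s\in\Omega$. For $\tT_{1/6}$, row 3 gives a unique datum with $q=1$, and its Galois group is already $G$. There are $[Z:Z_1]=3$ gluings.

For type $\tS$, the datum with $q=1$ has $\sum\cond(V)=12$. By \eqref{euler} its Galois group fixes a non-zero vector. This vector spans the fixed line of $g$, which is non-isotropic. So the datum comes from an $\SL_3$-connection with monodromy $\eps\J(3)$ and formal type $\El(2,\varphi,-1)\oplus(1)$. Such a connection is irreducible, since $1$ is not an eigenvalue of its monodromy. There is exactly one, a hypergeometric connection of type $(3,1)$ \cite[Section 3.7]{Ka90}. Thus $Z_2=\langle g_s\rangle$, there is one gluing, and $Z_1\cap Z_2=1$. A parabolic subgroup has composition factors of dimensions $1,2,1,2,1$ or $2,3,2$ on $V$, so it contains no subgroup with factors $3,3,1$. Hence $H=G$.

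\smallskip\noindent\textbf{The case $(4,3,1)$: rows 18 to 20.} For type $\tL$, the vectors $p,r$ span a line $\IC w_0$, and $Z_2$ is a long root group. Its special plane consists of the vectors $(0,w,0,\xi,0)$ with $w,\xi\in\IC w_0$, and $g=n^{-1}u$ acts on it by a non-scalar matrix. For type $\tS$, the cubic is a non-zero cube and $Z_2=\mu_3\ltimes Z_2^\circ$, where $Z_2^\circ$ is a short root group on which $\mu_3$ acts non-trivially. The generators of $\mu_3$ lie in $\Omega$, so $g$ fixes a non-isotropic vector.

We need $Z_2^\circ\not\subset Z_1$, and we claim that this forces $g\in\cX(1)$. Suppose first that $Z_1\cong\SL_2$, so that $g$ lies in the complementary $\SL_2$. If $g$ is semisimple, then $Z\cong\GL_2$ and all its unipotent elements lie in $Z_1$. If $g\in\cY(-1)$, all long root elements of $Z$ lie in $Z_1$, and $g$ fixes no non-isotropic vector. If $g\in\cX(-1)$, the pair lies in $\cA\times\cA$, so the type is $\tL$. But $Z$ contains only one long root group, and $g$ acts by $-1$ on its special plane. Finally, if $Z_1$ is unipotent and $g_s\in\Omega$, then $g\in\cY(\eps)$ and $Z$ is solvable with unipotent radical $Z_1$. By Lemma \ref{pairs} the claim follows.

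For each of the two types there is exactly one datum with $q=1$, $\dim Z_2=1$ and $g\in\cX(1)$. For type $\tL$, \eqref{sheet} forces $c=2$ and $r=-p\ne0$. This element $g$ is unipotent and not regular. For type $\tS$, the non-zero cubes form one $\SL(W')$-orbit with $0$ in its closure. So $g$ is unipotent for exactly one value of the remaining coordinate of $\mathrm{Lie}\,U'^+$. It is not regular, since it commutes with $\mu_3$. In both cases $\dim Z\le4$ by \eqref{glue}, so $g\in\cX(1)$.

We recall the centraliser of the subregular class, cf.\ \cite[13.1]{Ca}. Conjugate $g$ to $\exp(e)\in U'^+$ with $e=X^3+Y^3\in\Sym^3W'$, where $X,Y$ is a basis of $W'$. Then $Z=S_3\ltimes Z^\circ$, and $Z^\circ\subset U'^+$ contains the centre $C$ of $U'^+$. The quotient $Z^\circ/C$ is the orthogonal complement of $e$ for the commutator pairing. Up to scalars, the only cubes in it are the $\ell_j^3$, where $\ell_j=X+\eps^jY$ for $j=0,1,2$. They form a basis which $S_3$ permutes. The image in $\Sym^3W'$ of a long root element is a cube. In the coordinates given by this basis, our four groups are as follows.
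\begin{itemize}
\item For the pair in $\cA\times\cA$, we may take the root groups of $X^3$ and $Y^3$. Then $Z_1^\circ$ is the preimage of $\langle X^2Y,XY^2\rangle$, the plane with coordinate sum zero. The image of $Z_1$ in $S_3$ is $A_3$.
\item For the pair in $\Omega\times\Omega$, the group $Z_1$ is generated by two non-commuting long root groups. So it is the preimage of a coordinate plane, say $\langle\ell_0^3,\ell_1^3\rangle$.
\item For type $\tL$ we have $Z_2\neq C$, since $g$ acts trivially on the special plane $W'$ of $C$. So $Z_2$ maps onto a coordinate axis.
\item For type $\tS$, the image of $Z_2$ in $S_3$ is $A_3$. The group $Z_2^\circ$ maps onto a non-trivial eigenline of $A_3$, which lies in no coordinate plane.
\end{itemize}
The group $Z_1^\circ$ is normal in $Z^\circ$ with quotient $\mathbb G_a$. Hence a component $\sigma Z^\circ$ with $\sigma Z_2^\circ\sigma^{-1}\not\subset Z_1$ is a single $(Z_1^\circ,Z_2^\circ)$-double coset, and the other components give infinite stabilisers. In rows 18 and 20 all six components qualify, and $A_3$ identifies them in threes. In row 19 exactly two components qualify. So each row has two gluings with finite stabiliser. The stabiliser is trivial, because one of $Z_1,Z_2$ is unipotent.

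It remains to prove stability. Suppose that the datum has a limit under $\gamma\ne1$. As in Lemma \ref{half}, $\gamma$ lies in the $\SL_2$ centralising $h$. For type $\tL$, the group $P(\gamma)$ is then the normaliser of $Z_2$. For type $\tS$, it is the stabiliser of the image of $R^2$, where $R$ spans $\mathrm{Lie}\,Z_2$. This image is a line in $W'$ preserved by $A_3$, so it is $\IC X$ or $\IC Y$.

If $g_1\in\cA$ normalises $Z_2$, it centralises it. Then $Z_2\subset Z_1$, a contradiction. If $g_1\in\Omega$, it centralises $Z_1\supset C$. So it acts on $W'$ with determinant $1$, with eigenvalues $\eps,\eps^{-1}$ and with eigenlines $\IC\ell_0,\IC\ell_1$. It therefore preserves none of the lines $\IC\ell_2$, $\IC X$, $\IC Y$, and $g_1\notin P(\gamma)$. Hence $H=G$, which completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{linear}]
A rigid connection is $G_2$-rigid, so it occurs in Theorem \ref{main}. By Table \ref{tab}, the equality $\sum\cond(\End V)=96$ holds exactly in the stated cases.
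\end{proof}

\begin{rem}
The rigid family which is absent from \cite{Ja} has monodromy $(iE_2,-iE_2,-E_2,1)$ at $0$. Its formal type at $\infty$ is
\[\El(2,\alpha z^{1/2},(-\nu,-\nu^{-1}))\oplus(\nu,\nu^{-1},1)\quad\text{with }\nu^4\neq1,\]
or $\El(2,\alpha z^{1/2},-\J(2))\oplus(\J(3))$. It realises the tuple of invariants $(0,16,13,5)$, which is discarded in \cite[Section 5.2]{Ja}. As a check on its existence, the Katz--Arinkin algorithm applies. A twist by $-1$, a Fourier transform, an inversion, a twist by $-i$ and a second Fourier transform lead to the local data of a regular hypergeometric equation of rank $3$. This equation is irreducible exactly when $\nu\neq-1,\pm i$, in agreement with the condition $\tau^2\neq0,2$ of row 10.
\end{rem}

\end{document}
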